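\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\title[Weak solutions and limit solutions]{Weak solutions and $\mathcal L^1$ limit solutions for noncommutative control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit solutions of
$$\dot x=f(t,x,u,v)+\sum_{\alpha=1}^m g_\alpha(x)\dot u_\alpha,\qquad x(a)=\bar x,$$
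for arbitrary measurable inputs $u$. Aronna and Rampazzo identified those that are approximated with equibounded variation. We impose no such bound, and define \emph{weak solutions} by a chain rule inequality tested on the Lipschitz first integrals of the impulsive vector fields. For arbitrary locally Lipschitz $g_\alpha$, weak solutions are exactly the limit solutions obtained when a forcing term vanishing in $L^1$ is allowed. Simple limit solutions have a similar description. The forcing term can be removed: i) for every drift, if the Lie brackets define a possibly singular Riemannian foliation; ii) for a generic drift and up to null sets of times, with no condition on the brackets. As a consequence, looping controls yield limit solutions, as Aronna and Rampazzo conjectured. Finally, no criterion that is local in time can describe the limit solutions of all smooth systems.
\end{abstract}

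\maketitle

\section{Introduction}

\subsection{Limit solutions and weak solutions}

The impulsive Cauchy problem
\begin{align}
\dot x&=f(t,x,u,v)+\sum_{\alpha=1}^m g_\alpha(x)\dot u_\alpha,\quad t\in[a,b],\tag{E}\label{E}\\
x(a)&=\bar x,\tag{IC}\label{IC}
\end{align}
with controls $u(t)\in U$ and $v(t)\in V$, has a classical meaning only when $u$ is absolutely continuous. For measurable $u$, Aronna and Rampazzo \cite{AR} introduced three nested classes of solutions by approximation. We recall them, together with a variant.

Fix $v\in L^1([a,b];V)$. Set $Z:=\R^n\times U$ and $F(t,(x,w)):=f(t,x,w,v(t))$. The \emph{defect} of an absolutely continuous curve $\zeta=(y,w):J\to Z$ is
$$\E(\zeta):=\int_J\Big|\dot y-F(t,\zeta)-\sum_\alpha g_\alpha(y)\dot w_\alpha\Big|\,dt .$$
It is the $L^1$ norm of the forcing term needed to make $\zeta$ solve \eqref{E}. Curves with zero defect are called \emph{Carath\'eodory trajectories}.

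\begin{definition}\label{deflim}
Let $u\in\mathcal L^1([a,b];U)$, $x:[a,b]\to\R^n$ and $z:=(x,u)$.
\begin{enumerate}
\item {\sc (Limit solution \cite{AR})} The map $x$ is a \emph{limit solution} if, for each $\tau\in[a,b]$, there are uniformly bounded Carath\'eodory trajectories $\zeta_k=(x_k,u_k)$ with $x_k(a)=\bar x$ and
$$|\zeta_k(\tau)-z(\tau)|+\|\zeta_k-z\|_1\to0 .$$
It is \emph{simple} if one sequence serves for all $\tau$, and \emph{BV simple} if, in addition, the $u_k$ have equibounded variation.
\item {\sc (Perturbed limit solution)} We add the word \emph{perturbed} when $\E(\zeta_k)=0$ is relaxed to $\E(\zeta_k)\to0$.
\end{enumerate}
\end{definition}

Some authors also require $u_k(a)=u(a)$. Our results hold with either convention.

Descriptions of limit solutions that do not involve approximating sequences are known in the following cases.
\begin{itemize}
\item[(i)] If the $g_\alpha$ commute, a change of coordinates reduces \eqref{E} to an ordinary equation \cite{BR91,AR}.
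\item[(ii)] BV simple limit solutions coincide with the graph completion solutions of \cite{BR88}. This is the main result of \cite{AR} (Theorem 4.2 there).
\item[(iii)] Motta and Sartori extended (ii) to a subclass of simple limit solutions whose variation may blow up only at the final time \cite{MS1}, and to fields $g_\alpha$ depending on $v$ \cite{MS2}.
\end{itemize}
Both \cite{MS1} and \cite{MS2} point out that no representation is available in general. Bressan and Rampazzo \cite{BR94} treated noncommuting fields by means of a quotient system with \emph{looping controls}. In \cite[Section 6.1]{AR} it is conjectured that the resulting trajectories are limit solutions, and probably simple ones.

The aim of this paper is to extend (ii) to the two larger classes of Definition \ref{deflim}. The graph of a measurable map need not lie on a rectifiable curve, so we replace graph completions with test functions.

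An absolutely continuous curve $(y,w)$ in $Z$ is \emph{horizontal} if $\dot y=\sum_\alpha g_\alpha(y)\dot w_\alpha$. A \emph{first integral} on a relatively open set $\Omega\subset Z$ is a locally Lipschitz function $\phi:\Omega\to\R$ that is constant along the horizontal curves in $\Omega$. For $p=(x,w)\in Z$ and $\xi\in\R^n$ we write $p+\xi:=(x+\xi,w)$, and we use Clarke's derivative
$$\phi^\circ(p;\xi):=\limsup_{q\to p,\ h\downarrow0}\frac{\phi(q+h\xi)-\phi(q)}{h}.$$

\begin{definition}\label{defweak}
\begin{enumerate}
\item {\sc (Weak trajectory)} Let $\Omega\subset Z$ be bounded and relatively open, and let $I\subset[a,b]$ be a compact interval. A measurable map $z$ from $I$ into a compact subset of $\Omega$ is a \emph{weak trajectory in $\Omega$} if
\begin{equation}\label{W}
\phi(z(t))-\phi(z(s))\le\int_s^t\phi^\circ\big(z(r);F(r,z(r))\big)\,dr
\end{equation}
for all $s<t$ in $I$ and all first integrals $\phi$ on $\Omega$.
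\item {\sc (Weak solution)} A map $x$ with $x(a)=\bar x$ is a \emph{weak solution} corresponding to $(u,v)$ if, for each $\tau\in[a,b]$, the pair $z=(x,u)$ agrees almost everywhere, at $a$ and at $\tau$ with a weak trajectory on $[a,b]$ in some $\Omega$.
\item {\sc (Simple weak solution)} A weak solution is \emph{simple} if $z$ itself is a weak trajectory in some $\Omega$, and
\begin{itemize}
\item[(S1)] $z$ is of Baire class one, that is, a pointwise limit of continuous $\R^{n+m}$-valued maps;
\item[(S2)] for each $\eps>0$, every subinterval of $[a,b]$ contains an interval on which $z$ is a weak trajectory in a set of diameter less than $\eps$.
\end{itemize}
\end{enumerate}
\end{definition}

For $\phi$ of class $\mathcal C^1$, testing with $\pm\phi$ turns \eqref{W} into the usual chain rule. The time $\tau$ appears in (2) because the bound in Definition \ref{deflim} may depend on $\tau$. We prove the following.
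\begin{itemize}
\item[a)] \emph{(Equivalence)} For all systems and all $\mathcal L^1$ inputs, weak solutions coincide with perturbed limit solutions, and the simple ones correspond to each other (Theorem \ref{main}).
\item[b)] \emph{(Every drift)} If the brackets define a singular Riemannian foliation, the word ``perturbed'' can be deleted (Theorem \ref{riem}). In particular, looping controls give limit solutions, and bounded ones are simple exactly when (S1) holds (Corollary \ref{loop}).
\item[c)] \emph{(Every family of fields)} For a generic drift, weak solutions and limit solutions coincide up to null sets of times (Theorem \ref{gen}).
\item[d)] \emph{(An obstruction)} Every closed set of functions occurs as a slice of the set of limit solutions of a smooth system (Theorem \ref{univ}). Hence no local description, by graph completions or otherwise, holds for all systems.
\end{itemize}

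Several tools come from elsewhere. The duality between chains with small total error and Lipschitz functions is familiar from strong chain recurrence \cite{FP,ABC}. We use the gauge description of Baire class one from \cite{LTZ} and a category argument of Fort \cite{Fort}. Simulating brackets by loops is classical; see \cite{BR94}. Perturbed limit solutions include the \emph{extended} limit solutions of \cite{MS2}, in which $v$ is approximated too.

Section \ref{secweak} contains two examples and the equivalence theorem. Sections \ref{secriem} and \ref{secgen} state the results on unperturbed limit solutions. The proofs are in Sections \ref{secproof} and \ref{secproof2}, and Section \ref{secopen} lists what remains open.

\subsection{Some notation}
$\mathcal L^1$ denotes everywhere defined integrable maps, and $L^1$ their equivalence classes. Intervals are nondegenerate, and $|J|$ is the length of $J$. The letter $C$ stands for constants that may change from line to line.

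\subsection{Structural hypotheses}
We always assume the following.
\begin{itemize}
\item[(i)] $U\subset\R^m$ and $V\subset\R^l$ are compact, and $U$ has the \emph{Whitney property}: any $w,w'\in U$ are joined in $U$ by an absolutely continuous path of length at most $C|w-w'|$.
\item[(ii)] $f$ is measurable in $t$, continuous in $(x,u,v)$, and locally Lipschitz in $(x,u)$ uniformly in $(t,v)$.
\item[(iii)] The $g_\alpha$ are locally Lipschitz, and $|f|+\sum_\alpha|g_\alpha|\le C(1+|x|)$.
\end{itemize}

\subsubsection{The Riemannian hypothesis}
For smooth $g_\alpha$, let $h_1,h_2,\dots$ be their iterated Lie brackets of length at least two. Let $\I(x)$ be the span of the $h_j(x)$, and let $\Phi_w$ be the time-one flow of $\sum_\alpha w_\alpha g_\alpha$. For an open set $W\subset\R^n$ put
$$Z_W:=\{(x,w)\in Z:\ \Phi_{-w}(x)\in W\}.$$
Only Section \ref{secriem} requires the next condition.

\smallskip
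\noindent{\bf Hypothesis (R) on $W$:}
\begin{itemize}
\item[(R1)] $U$ is convex with nonempty interior, the $g_\alpha$ are $\mathcal C^\infty$, and the maps $\Phi_w$, $w\in\R^m$, preserve the distribution $\I$.
\item[(R2)] $W$ carries a smooth Riemannian metric for which every geodesic orthogonal to $\I$ at one point is orthogonal to $\I$ at all of its points.
\end{itemize}
The invariance in (R1) is automatic if the fields are analytic, or if $\dim\I$ is constant. Condition (R2) is the one that defines singular Riemannian foliations \cite{Mol}. It holds if $\I=0$, if $\I=\R^n$, or if the $h_j$ are Killing fields of some metric. It also holds if $\I$ is the kernel of a submersion. The dimension of $\I$ may vary, and its leaves need not be closed.

\section{Weak solutions}\label{secweak}

\subsection{Two examples}
In both examples $U=[-1,1]^2$, $f=0$ and $u\equiv0$. We use the rectangular input loops
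\begin{equation}\label{rect}
(0,0)\to(c,0)\to(c,\lambda)\to(0,\lambda)\to(0,0).
\end{equation}

\begin{example}\label{ex1}
On $\R^2$ take $g_1=\partial_{x_1}$, $g_2=x_2\sin x_1\,\partial_{x_2}$ and $\bar x=0$. On the line $x_1=0$, the loop \eqref{rect} multiplies $x_2$ by $e^{\lambda\sin c}$. By continuity, a first integral on a large box is constant on $\{x_1=0,\ w=0\}$. So every bounded measurable map $(0,x_2(\cdot))$ with $x_2(a)=0$ is a weak solution. On the other hand, every limit solution has $x_2\equiv0$. Thus the two notions can differ, even for analytic systems.
\end{example}

\begin{example}\label{ex2}
On $\R\times\mathbb C^2$, with coordinates $(x_0,\xi_1,\xi_2)$, take $g_1=\partial_{x_0}$ and $g_2=(\sin x_0)Y$, where $Y=(0,i\xi_1,i\sqrt2\,\xi_2)$. Then $\I=\R Y$, and (R) holds with the Euclidean metric. The loops \eqref{rect} reproduce the flow of $Y$, whose orbits are dense in the torus $\{0\}\times S^1\times S^1$. Hence every measurable curve in this torus starting at $\bar x$ is a weak solution, and also a limit solution by Theorem \ref{riem}.

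However, $t\mapsto(0,1,e^{it})$ violates (S2), because $\arg\xi_2-\sqrt2\arg\xi_1$ is a first integral on small sets. So a smooth limit solution with a constant input need not be simple.
\end{example}

\subsection{Equivalence between weak solutions and perturbed limit solutions}

\begin{theorem}\label{main}
Let $\bar x\in\R^n$, $(u,v)\in\mathcal L^1([a,b];U)\times L^1([a,b];V)$ and $x:[a,b]\to\R^n$.
\begin{itemize}
\item[(i)] $x$ is a weak solution if and only if it is a perturbed limit solution.
\item[(ii)] $x$ is a simple weak solution if and only if it is a simple perturbed limit solution.
\end{itemize}
In particular, every limit solution is a weak solution, and every simple limit solution is a simple weak solution.
\end{theorem}

The proof is in Section \ref{secproof}.

\begin{remark}
When the inputs have equibounded variation, the forcing term has no effect on the limit (Lemma \ref{gron}). So the BV simple class is the same with or without perturbation, and it is described by \cite[Theorem 4.2]{AR}. Theorem \ref{main} describes the other two classes.
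\end{remark}

\section{The Riemannian case}\label{secriem}

\subsection{Equivalence between weak solutions and limit solutions}

\begin{theorem}\label{riem}
Assume (R) on $\R^n$. For every drift $f$, every $\bar x$ and all $(u,v)\in\mathcal L^1\times L^1$, the limit solutions are exactly the weak solutions, and the simple limit solutions are exactly the simple weak solutions.
\end{theorem}

This follows at once from Theorem \ref{main} and the next estimate, whose constants do not depend on the variation of the input.

\begin{proposition}\label{shadow}
Assume (R) on $W$, and let $K\subset Z_W$ be compact. There are $C,\eps_0>0$ such that every absolutely continuous $\zeta:[a,b]\to K$ with $\E(\zeta)<\eps_0$ is within uniform distance $C\E(\zeta)$ of a Carath\'eodory trajectory with the same initial point.
\end{proposition}

Example \ref{ex1} shows that (R2) cannot be omitted.

\subsection{Looping controls}
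Suppose that $\pi:W\to\R^q$ is a smooth submersion with connected fibres and $\ker D\pi=\I$ on $W$. If $\dim\I$ is constant, such maps exist locally by the Frobenius theorem. Set $\Pi(x,w):=\pi(\Phi_{-w}(x))$ on $Z_W$, and consider the equation
\begin{equation}\label{Q}
\Pi(z(t))=\Pi(z(a))+\int_a^tD_x\Pi(z(r))\,F(r,z(r))\,dr,\qquad t\in[a,b].
\end{equation}
This is an ordinary equation for $\Pi(z)$, in which $u$ and the position along the fibre act as measurable controls. It is the quotient system of \cite{BR94}, in coordinates that straighten its commuting fields.

\begin{corollary}\label{loop}
Assume (R1), and let $\pi$ be as above. Let $z=(x,u):[a,b]\to Z_W$ be measurable, with $x(a)=\bar x$.
\begin{itemize}
\item[(i)] If $z$ satisfies \eqref{Q} and lies almost everywhere in a compact subset of $Z_W$, then $x$ is a limit solution. If $W=\R^n$, every limit solution is of this form.
\item[(ii)] If $z$ satisfies \eqref{Q} and lies everywhere in a compact subset of $Z_W$, then $x$ is a simple limit solution if and only if $z$ is of Baire class one.
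\end{itemize}
\end{corollary}

This proves the conjecture of \cite[Section 6.1]{AR} and decides when the solutions are simple.

\section{The general noncommutative case}\label{secgen}

\subsection{Generic drifts}
Let $\mathcal X$ be a Banach space that contains the constant maps and is continuously embedded in the space of Lipschitz maps $Z\to\R^n$. For $M>0$ let
$$\mathcal F:=\{F\in L^1([a,b];\mathcal X):\ \|F(t)\|_{\mathcal X}\le M\ \text{a.e.}\}.$$
With the $L^1$ distance, this is a complete metric space of admissible drifts.

\begin{theorem}\label{gen}
Fix $g_1,\dots,g_m$ and $(\bar x,\bar u)\in Z$. For all $F$ in a residual subset of $\mathcal F$, and all $u\in\mathcal L^1([a,b];U)$ with $u(a)=\bar u$, each weak solution agrees almost everywhere, and at $a$ and $b$, with a limit solution corresponding to the same $u$.
\end{theorem}

For these drifts the two classes of solutions therefore have the same image in $L^1$ and the same terminal points.

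\subsection{Limit solutions are not local}

\begin{theorem}\label{univ}
Let $[a,b]=[0,1]$ and $U=[-1,1]^2$, and let $S$ be any nonempty closed subset of $L^1([0,1];[0,1])$. There is a system on $\R^5$, with constant drift and bounded $\mathcal C^\infty$ fields $g_1,g_2$, with the following property. For $\bar x=0$, $u\equiv0$ and $y\in L^1([0,1];[0,1])$, the curve
$$t\mapsto(t,t,0,y(t),0)$$
agrees almost everywhere with a limit solution if and only if $y\in S$.
\end{theorem}

\begin{remark}\label{nonlocal}
Take $S=\{0,\beta_1+\beta_2\}$, where $\beta_1,\beta_2$ are smooth nonzero bumps supported in $]0,1/3[$ and $]2/3,1[$. The proof of the theorem makes both corresponding smooth curves limit solutions. The curve with $y=\beta_1$ equals one of them on $[0,2/3]$ and the other on $[1/3,1]$, yet it is not a limit solution. So no criterion that can be checked locally in time characterizes the limit solutions of every smooth system.
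\end{remark}

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{Chains}
For an absolutely continuous curve $\gamma=(y,w)$ in $Z$, put $\E_0(\gamma):=\int|\dot y-\sum_\alpha g_\alpha(y)\dot w_\alpha|$.

A \emph{chain} $\Gamma$ on $J=[s,t]$ consists of a partition $s=t_0<\dots<t_N=t$, of \emph{slow arcs} $\zeta_i:[t_{i-1},t_i]\to Z$, and of \emph{bridges} $\gamma_0,\dots,\gamma_N:[0,1]\to Z$. All these curves are absolutely continuous, and $\gamma_0,\zeta_1,\gamma_1,\dots,\zeta_N,\gamma_N$ form a continuous path. The bridge $\gamma_i$ lies over the time $t_i$. We set
$$\E(\Gamma):=\sum_i\E(\zeta_i)+\sum_i\E_0(\gamma_i).$$
A chain with zero defect is a graph completion with finitely many jumps, together with its space-time trajectory.

\begin{lemma}\label{smooth}
Let $\Gamma$ be a chain on $J$, and let $G$ be an open set that is dense in $J$. For small $\ell>0$, the path of $\Gamma$ has an absolutely continuous parametrization $\zeta^\ell:J\to Z$ such that:
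\begin{itemize}
\item[(a)] $\limsup_{\ell\to0}\E(\zeta^\ell)\le\E(\Gamma)$;
\item[(b)] $\zeta^\ell$ equals the slow arcs at distance more than $\ell$ from the $t_i$, and each $\zeta^\ell(\sigma)$ lies over a time within $2\ell$ of $\sigma$;
\item[(c)] if $\sigma\notin G$, then either $\zeta^\ell(\sigma)$ lies on a slow arc, or it equals $\zeta^\ell(r)$ for an endpoint $r$ of $J$ with $|\sigma-r|\le\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
In $J_i:=J\cap[t_i-\ell,t_i+\ell]$ choose a compact interval $J_i'\subset G\cap\inte J_i$. During $J_i'$, traverse the whole part of $\Gamma$ that lies over $J_i$. Stay still during $J_i\setminus J_i'$, and follow the slow arcs elsewhere. Since $\E_0$ is invariant under reparametrization, the defect grows by at most $2\sup|F|\sum_i|J_i|$, the supremum being taken on the range of $\Gamma$.
\end{proof}

\begin{lemma}\label{gron}
Consider chains in a fixed bounded set whose inputs have total length at most $L$. If $\E(\Gamma)$ is small enough, the chain with zero defect and with the same inputs and initial point exists, and it is within uniform distance $C\E(\Gamma)$ of $\Gamma$. The constants depend only on $L$ and on local bounds and Lipschitz constants of the fields.
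\end{lemma}

\begin{proof}
Apply Gronwall's lemma along the path, with respect to the measure $dt+|dw|$, whose total mass is at most $b-a+L$.
\end{proof}

An absolutely continuous curve is a chain with constant bridges. So if $\E(\Gamma)=0$, the curves $\zeta^\ell$ are within uniform distance $o(1)$ of Carath\'eodory trajectories with the same inputs, as $\ell\to0$.

\subsection{Proof of the ``if'' parts}

\begin{lemma}\label{closed}
Let $\zeta_k:I\to Z$ be absolutely continuous curves in a compact set $K\subset\Omega$, with $\E(\zeta_k)\to0$ and $\zeta_k\to z$ a.e. Then \eqref{W} holds for all first integrals on $\Omega$, whenever $\zeta_k\to z$ at $s$ and at $t$.
\end{lemma}

\begin{proof}
Let $\zeta=(y,w)$ be one of the curves, and put $\xi:=\dot y-\sum_\alpha g_\alpha(y)\dot w_\alpha$. Let $r$ be a Lebesgue point of $\dot\zeta$ at which $\phi\circ\zeta$ is differentiable. Let $\gamma$ be the horizontal curve with input $w$ and $\gamma(r)=\zeta(r)$. Then
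$$\zeta(r+h)=\gamma(r+h)+h\xi(r)+o(h),\qquad\phi(\gamma(r+h))=\phi(\zeta(r)).$$
Hence $(\phi\circ\zeta)'(r)\le\phi^\circ(\zeta(r);\xi(r))$. The function $\phi^\circ(p;\cdot)$ is Lipschitz, uniformly for $p\in K$, so
$$\phi(\zeta_k(t))-\phi(\zeta_k(s))\le\int_s^t\phi^\circ(\zeta_k;F(r,\zeta_k))\,dr+C\E(\zeta_k).$$
Since $\phi^\circ$ is upper semicontinuous and locally bounded, Fatou's lemma gives \eqref{W}.
\end{proof}

Let $x$ be a perturbed limit solution, and fix $\tau$. Take the sequences associated with $a$ and with $\tau$. The first gives $x(a)=\bar x$. After passing to subsequences, both converge to $z$ on a set $D$ of full measure, and they lie in a compact subset of some bounded open $\Omega$.

Lemma \ref{closed} gives \eqref{W} for pairs of times in $D\cup\{a\}$ and in $D\cup\{\tau\}$. Inserting a point of $D$ gives it for the pair $a,\tau$. At each time $t\notin D\cup\{a,\tau\}$, replace $z(t)$ with a cluster value of $z(t')$ as $t'\to t$ in $D$. The inequality passes to the limit, so the new map is a weak trajectory. Thus $x$ is a weak solution.

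If $x$ is simple, Lemma \ref{closed} shows that $z$ is a weak trajectory, and (S1) is immediate. The closed sets
$$\{t:\ |\zeta_i(t)-\zeta_k(t)|\le\eps\ \text{for all } i\ge k\},\qquad k\in\mathbb N,$$
cover $[a,b]$. By Baire's theorem, any interval contains an interval $I$ that lies in one of them. Shrinking $I$, we find that all $\zeta_i(I)$ with $i\ge k$ lie in one closed ball of radius $2\eps$. Lemma \ref{closed}, applied in the concentric open ball of radius $3\eps$, gives (S2).\qed

\subsection{Chains on short intervals}
The main step is to recover chains from the scalar inequalities \eqref{W}.

\begin{lemma}\label{key}
Let $z:I\to\Omega$ be a weak trajectory, and let $\mu:=\sup_{I\times\Omega}|F|$. Below, $J=[s,t]\subset I$ has $r$ as an endpoint, and all chains are chains on $J$, contained in $\Omega$, from $z(s)$ to $z(t)$.
\begin{itemize}
\item[(a)] There is a chain with defect at most $(2\mu+1)|J|$ whose only slow arc is the constant $z(r)$.
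\item[(b)] For every $r$ outside a null set and every $\eps>0$, there is $\delta>0$ with the following property. If $|J|<\delta$, there is a chain with defect at most $\eps|J|$ whose slow arcs stay within distance $\eps$ of $z(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a pseudodistance.} Let $d(p,q)$ be the infimum of $\E_0(\gamma)$ over the curves $\gamma$ in $\Omega$ from $p$ to $q$. It is symmetric and satisfies the triangle inequality. By the Whitney property, $d(p,q)\le C|p-q|$ locally. Also $d(p,p+\xi)\le|\xi|$ whenever the segment lies in $\Omega$.

The classes of the relation $d<\infty$ are open and closed, so their indicator functions are first integrals with $\phi^\circ=0$. By \eqref{W}, $z$ stays in one class. We replace $\Omega$ with that class, so that $d$ is finite.

Any real function $\phi$ that is $1$-Lipschitz for $d$ is a first integral, and
\begin{equation}\label{onelip}
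\phi^\circ(p;\xi)\le|\xi|,\qquad\phi^\circ(p;\xi')\le\phi^\circ(p;\xi)+|\xi'-\xi|.
\end{equation}
Testing with $d(z(s),\cdot)$ gives $d(z(s),z(t))\le\mu|t-s|$. Resting at $z(r)$ and using one bridge proves (a).

\emph{Step 2: good times.} The curve $z$ is Lipschitz for $d$. Therefore its metric derivative
$$\nu(r):=\lim_{\sigma\to r}\frac{d(z(\sigma),z(r))}{|\sigma-r|}$$
exists a.e., and $d(z(\sigma),z(\sigma'))\le\int_\sigma^{\sigma'}\nu$ for $\sigma<\sigma'$ \cite[Theorem 1.1.2]{AGS}. Let $r$ be a time at which this limit exists and which is a Lebesgue point of $\nu$, of $z$ and of $F(\cdot,z(\cdot))$. Put $\xi:=F(r,z(r))$ and $h:=|J|$, and fix $\eta\in\,]0,1/2[$. From now on $h$ is small in terms of $\eta$, and $C$ is independent of $\eta$ and $h$.

Set $\psi:=d(z(r),\cdot)$ if $r=s$, and $\psi:=-d(z(r),\cdot)$ if $r=t$. Uniformly for $\sigma,\sigma'\in J$,
$$\psi(z(\sigma))=\nu(r)(\sigma-r)+o(h),\qquad d(z(\sigma),z(\sigma'))\le\nu(r)|\sigma-\sigma'|+o(h).$$
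Hence any $p,q$ in the open set $Q':=\{p\in\Omega:\ d(p,z(J))<\eta h\}$ satisfy
\begin{gather}
d(p,q)\le|\psi(p)-\psi(q)|+5\eta h,\label{line}\\
\psi(z(s))-2\eta h\le\psi(p)\le\psi(z(t))+2\eta h.\label{range}
\end{gather}
Let $Q:=\{p\in Q':\ |p-z(r)|<\eta\}$.

\emph{Step 3: a fast and a slow itinerary.} An \emph{itinerary} from $p$ to $q$ is a finite list of segments $p_i+[0,T_i]\xi\subset Q$, with $T_i>0$ and $i=1,\dots,k$. Its \emph{duration} is $T=\sum_iT_i$, and its \emph{cost} is
$$c=d(p,p_1)+\sum_{i<k}d(p_i+T_i\xi,p_{i+1})+d(p_k+T_k\xi,q).$$
The empty list is allowed, with duration $0$ and cost $d(p,q)$. For $\lambda=\pm\eta$, let $\phi_\lambda(q)$ be the infimum of $c+\lambda T$ over the itineraries from $z(s)$ to $q$.

We have $\phi_\lambda(z(s))\le0$ and $\phi_\lambda(q')\le\phi_\lambda(q)+d(q,q')$. So $\phi_\lambda$ is either identically $-\infty$, or finite and $1$-Lipschitz for $d$. In the second case, appending a short segment to an itinerary shows that $\phi_\lambda^\circ(p;\xi)\le\lambda$ for $p\in Q$. Moreover, $z(\sigma)\in Q$ for all $\sigma\in J$ outside a set of measure $o(h)$. Then \eqref{W} and \eqref{onelip} give
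$$\phi_\lambda(z(t))\le\lambda h+(\mu+\eta)\,o(h)+\int_J|F(\sigma,z(\sigma))-\xi|\,d\sigma<\lambda h+\eta^2h .$$
The final bound is trivial in the first case. Thus there are itineraries $\mathsf A$ and $\mathsf B$ from $z(s)$ to $z(t)$ with
$$c_{\mathsf A}+\eta T_{\mathsf A}\le\eta h+\eta^2h,\qquad c_{\mathsf B}-\eta T_{\mathsf B}\le-\eta h+\eta^2h .$$
In particular,
$$T_{\mathsf A}\le(1+\eta)h,\quad c_{\mathsf A}\le2\eta h,\qquad T_{\mathsf B}\ge(1-\eta)h,\quad c_{\mathsf B}\le\eta T_{\mathsf B}.$$

\emph{Step 4: splicing.} We claim that some itinerary from $z(s)$ to $z(t)$ satisfies
\begin{equation}\label{goal}
|T-h|\le\eta h,\qquad c\le C\eta h .
\end{equation}
If $T_{\mathsf A}\ge h$ we take $\mathsf A$, and if $T_{\mathsf B}\le h$ we take $\mathsf B$. Assume then that $T_{\mathsf A}<h<T_{\mathsf B}$.

Regard an itinerary as a right-continuous curve on $[0,T]$ that runs through its segments with velocity $\xi$. If $\mathsf A$ is empty, put $\mathsf A(0):=z(s)$. The itinerary $\mathsf B$ contains at least $T_{\mathsf B}/(2h)$ consecutive pieces of duration $h$. One of them, say $\mathsf B':[0,h]\to Q$, has cost at most $2\eta h$.

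The jumps of $\psi\circ\mathsf A$ have total size at most $2\eta h$, and the same holds for $\psi\circ\mathsf B'$. Removing the jumps gives continuous functions $A$ and $B$. Truncate both to the interval
$$\big[A(0),\ \max\{A(0),A(T_{\mathsf A})\}\big].$$
Since $c_{\mathsf A}\le2\eta h$, \eqref{range} shows that the truncated functions, still called $A$ and $B$, are within $C\eta h$ of $\psi\circ\mathsf A$ and $\psi\circ\mathsf B'$. Both now take values in $[A(0),A(T_{\mathsf A})]$.

Let $\theta_0$ be the first time at which $A(\theta_0)=B(0)$, and put $\omega:=h-T_{\mathsf A}-\theta_0$. Consider the continuous function
$$\theta\mapsto A(\theta)-B(\theta+\omega),\qquad\max\{0,-\omega\}\le\theta\le T_{\mathsf A}.$$
It is nonnegative at $T_{\mathsf A}$. It is nonpositive at the left endpoint: this is clear if that endpoint is $0$, and otherwise it follows from $-\omega<\theta_0$ and the choice of $\theta_0$. Let $\theta_1$ be a zero.

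Follow $\mathsf A$ on $[0,\theta_0]$, then $\mathsf B'$ on $[0,\theta_1+\omega]$, and then $\mathsf A$ on $[\theta_1,T_{\mathsf A}]$. The total duration is $h$. By \eqref{line}, each of the two junctions costs at most $C\eta h$. This proves \eqref{goal}.

\emph{Step 5: the chain.} Run the segments of this itinerary during $J$ with velocity $(T/h)\xi$. Join them to each other, and to $z(s)$ and $z(t)$, by bridges whose total defect is at most $c+\eta h$. If $\Lambda$ is a Lipschitz constant of $F(\sigma,\cdot)$ on $\Omega$, the slow arcs have total defect at most
$$\mu\eta h+\int_J\Big(|\xi-F(\sigma,z(\sigma))|+\Lambda|z(\sigma)-z(r)|+\Lambda\eta\Big)d\sigma\le C\eta h .$$
They lie in $Q$, so a small $\eta$ gives (b).
\end{proof}

\subsection{Proof of the ``only if'' parts}
Both are contained in the following statement.

\begin{proposition}\label{approx}
Let $z:[a,b]\to\Omega$ be a weak trajectory, and let $\tau\in[a,b]$. There are absolutely continuous $\zeta_k:[a,b]\to\Omega$ that equal $z$ at $a$ and at $\tau$, with $\E(\zeta_k)\to0$ and $\|\zeta_k-z\|_1\to0$. If (S1) and (S2) hold, they can be chosen to converge to $z$ everywhere.
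\end{proposition}

\begin{proof}
We use Cousin's lemma: given a positive function $\delta$ on a compact interval, there is a finite partition into intervals $J$, each with a tag $r\in J$ such that $|J|<\delta(r)$. Splitting at the tags, we may assume that each tag is an endpoint. We apply this on $[a,\tau]$ and on $[\tau,b]$.

\emph{Convergence in $L^1$.} Put $\eps:=1/k$. Let $\mathcal N$ be a null set containing the exceptional times of Lemma \ref{key}(b) and the non-Lebesgue points of $z$. Let $G\supset\mathcal N$ be a dense open set of measure less than $\eps$. For $r\notin\mathcal N$, choose $\delta(r)$ as in Lemma \ref{key}(b), and so small that $\int_J|z-z(r)|\le\eps|J|$. For $r\in\mathcal N$, choose it so that $J\subset G$.

On each interval $J$ of a corresponding partition, take the chain of Lemma \ref{key}(b) if $r\notin\mathcal N$, and that of Lemma \ref{key}(a) otherwise. Apply Lemma \ref{smooth} with the set $G$, increasing the defect by at most $\eps|J|$. The resulting curves fit together into a curve $\zeta_k$ in $\Omega$, equal to $z$ at the partition points, with
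\begin{equation}\label{defect}
\E(\zeta_k)\le2\eps(b-a)+(2\mu+1)\eps .
\end{equation}
Outside $G$ and an arbitrarily small neighbourhood of the partition points, $\zeta_k$ is within $\eps$ of $z(r)$, where $r\notin\mathcal N$ is the tag. Hence $\|\zeta_k-z\|_1\le C\eps$.

\emph{Pointwise convergence.} By (S1) and \cite{LTZ}, there are positive functions $\delta_j$ such that
\begin{equation}\label{gauge}
|t-r|<\min\{\delta_j(t),\delta_j(r)\}\ \Longrightarrow\ |z(t)-z(r)|<1/j .
\end{equation}
Indeed, let $z_i\to z$ pointwise, with $z_i$ continuous. Choose $i(t)$ so that $|z_i(t)-z(t)|<1/(3j)$ for $i\ge i(t)$. Choose $\delta_j(t)$ so that $z_{i(t)}$ stays within $1/(3j)$ of $z_{i(t)}(t)$ on the $\delta_j(t)$-neighbourhood of $t$. Then compare $z(t)$ and $z(r)$ through $z_i$ with $i=\max\{i(t),i(r)\}$.

Call $(I,\Omega')$ a \emph{pair of level $j\ge1$} if $z|_I$ is a weak trajectory in $\Omega'\subset\Omega$ and $\operatorname{diam}\Omega'<1/j$. Let $O_j$ be the union of the interiors of these intervals $I$. The sets $O_j$ are open and decreasing. They are dense by (S2), because a small set that meets the range of $z$ is contained in $\Omega$. Select countably many pairs of level $j$ whose interiors cover $O_j$. Add $([a,b],\Omega)$ as the pair of level $0$, with $O_0:=[a,b]$. Let $\mathcal N$ now be the union of the exceptional null sets of all the selected pairs.

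At stage $k$, assign to each $r$ a selected pair $(I,\Omega')$ of level $\max\{j\le k:r\in O_j\}$, with $r$ interior to $I$ relative to $[a,b]$. Repeat the previous construction with three changes:
\begin{itemize}
\item we also require $\delta(r)\le\min\{1/k,\delta_1(r),\dots,\delta_k(r)\}$, and $\delta(r)$ so small that $J\subset I$;
\item Lemma \ref{key} is applied to the pair assigned to the tag;
\item Lemma \ref{smooth} is applied with $O_k$ in place of $G$, and with $\ell$ smaller than the values of $\delta$ at both endpoints of $J$.
\end{itemize}
The estimate \eqref{defect} still holds. Fix $t$ and $j\geq1$. At stage $k\ge j$, let $J$ be an interval of the partition containing $t$, with tag $r$.

If $t\in O_j$, then $r\in O_j$ for large $k$. So $\zeta_k(t)$ and $z(t)$ lie in one set $\Omega'$ of diameter less than $1/j$.

If $t\notin O_j$, then $t\notin O_k$. By Lemma \ref{smooth}(c), we have $|\zeta_k(t)-z(r')|\le1/k$ for an endpoint $r'$ of $J$ with $|t-r'|<\delta(r')$. Once $1/k<\delta_j(t)$, \eqref{gauge} gives $|z(r')-z(t)|<1/j$.

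In both cases $\limsup_k|\zeta_k(t)-z(t)|\le1/j$. Since $j$ is arbitrary, $\zeta_k(t)\to z(t)$.
\end{proof}

\section{Proofs of the results of Sections \ref{secriem} and \ref{secgen}}\label{secproof2}

For smooth $g_\alpha$, put $\tilde g_\alpha:=g_\alpha+\partial_{w_\alpha}$. The brackets of these fields are the fields $(h_j,0)$. We use the orbit theorem \cite{Sus} in the following form. In an open set $O\subset\R^n\times\inte U$, the points reached from a given one by the flows of $\pm\tilde g_\alpha$ form an immersed submanifold, to which the $\tilde g_\alpha$ and all their brackets are tangent. In particular, the endpoints of a solution of $\dot x=\sum_{j\le N}h_j(x)\dot\omega_j$, $\dot w=0$ in $O$ are joined by a horizontal curve in $O$.

\subsection{Proof of Proposition \ref{shadow}}
Write $\zeta=(x,w)$ and $\E:=\E(\zeta)$. We may assume that $\E>0$.

\emph{Step 1: coordinates.} Put $y:=\Phi_{-w}(x)$ and $X:=\sum_\alpha w_\alpha g_\alpha$. Since
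$$\partial_{w_\alpha}\Phi_w=D\Phi_w\int_0^1\Phi_{\lambda w}^*g_\alpha\,d\lambda,$$
we have
$$\dot y=\hat F(t,y,w)+\sum_\alpha A_\alpha(y,w)\dot w_\alpha+e,\qquad\|e\|_1\le C\E .$$
Here $\hat F$ is the pullback of the drift, and it is locally Lipschitz in $y$ uniformly in $(t,w)$. Integration by parts gives
\begin{equation}\label{A}
A_\alpha=\Phi_w^*g_\alpha-\int_0^1\Phi_{\lambda w}^*g_\alpha\,d\lambda=\int_0^1\lambda\,\Phi_{\lambda w}^*[X,g_\alpha]\,d\lambda .
\end{equation}
By (R1), $A_\alpha(y,w)\in\I(y)$, and the vectors $\Phi_w^*h_j(y)$ span $\I(y)$.

\emph{Step 2: a feedback along the brackets.} The curve $y$ lies in a compact set $K_0\subset W$ that depends only on $K$. Let $\Delta(y,y')$ be the squared Riemannian distance. For small $\rho$ it is smooth near
$$\mathcal K:=\{(y,y'):\ y\in K_0,\ |y-y'|\le\rho\}.$$
On $\mathcal K$ it is comparable to $|y-y'|^2$, and
\begin{equation}\label{Delta}
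|D\Delta|\le C\sqrt\Delta,\qquad|D_y\Delta+D_{y'}\Delta|\le C\Delta .
\end{equation}
On $\mathcal K\times U$ define
$$H_j:=D_{y'}\Delta\cdot\Phi_w^*h_j(y'),\qquad\Theta_\alpha:=D_y\Delta\cdot A_\alpha(y,w)+D_{y'}\Delta\cdot A_\alpha(y',w).$$
The two partial gradients of $\Delta$ are $-2\dot c(0)$ and $2\dot c(1)$, where $c:[0,1]\to W$ is the minimizing geodesic from $y$ to $y'$. If all $H_j$ vanish at a point, then $c$ is orthogonal to $\I$ at $y'$. By (R2) it is also orthogonal to $\I$ at $y$, so $\Theta=0$ at that point. By compactness, for each $\eta>0$ there are $N$ and $\kappa$ such that
$$|\Theta|\le\eta+\kappa\sum_{j\le N}H_j^2\quad\text{on }\mathcal K\times U .$$
Choose $\eta$ with $\eta\|\dot w\|_1\le\E^2$. Let $y'$ solve $y'(a)=y(a)$ and
$$\dot y'=\hat F(t,y',w)+\sum_\alpha A_\alpha(y',w)\dot w_\alpha-\kappa|\dot w|\sum_{j\le N}H_j(y,y',w)\,\Phi_w^*h_j(y').$$
As long as $(y,y')\in\mathcal K$, \eqref{Delta} yields
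$$\frac{d}{dt}\Delta(y,y')\le C\Delta+C\sqrt\Delta\,|e|+\eta|\dot w|,$$
with $C$ independent of $N$, $\kappa$ and $w$. Gronwall's lemma gives $\sup\Delta\le C(\E\sup\sqrt\Delta+\E^2)$, and hence $|y-y'|\le C\E$. For small $\eps_0$, the solution $y'$ therefore exists on $[a,b]$. The curve $x':=\Phi_w(y')$ is within $C\E$ of $x$, and it solves
\begin{equation}\label{ext}
\dot x'=F(t,(x',w))+\sum_\alpha g_\alpha(x')\dot w_\alpha+\sum_{j\le N}h_j(x')\dot\omega_j
\end{equation}
for some absolutely continuous $\omega$.

\emph{Step 3: removing the brackets.} It remains to approximate $(x',w)$ uniformly by Carath\'eodory trajectories with the same initial point. We regard \eqref{ext} as an impulsive system with input $(w,\omega)$, to which Lemma \ref{gron} applies. Fix $w_*\in\inte U$, and replace $w$ with $w+\theta(t-a)(w_*-w)$ for small $\theta>0$. This reduces the problem to the case where $w(t)\in\inte U$ for $t>a$.

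Take a partition $(t_i)$ of $[a,b]$, and build a chain for \eqref{ext} as follows. On $[t_{i-1},t_i]$ freeze $\omega$, and use the slow arc
$$t\mapsto x'(t)-\int_{t_{i-1}}^t\sum_jh_j(x')\dot\omega_j$$
with input $w(t)$. Over $t_i$ freeze $w$, and use the bridge
$$\sigma\mapsto x'(t_i)-\int_\sigma^{t_i}\sum_jh_j(x')\dot\omega_j,\qquad\sigma\in[t_{i-1},t_i],$$
with input $\omega(\sigma)$. As the mesh tends to zero, these arcs are uniformly close to $x'$, and their inputs have fixed total length. So the defect tends to zero. Lemma \ref{gron} gives nearby chains with zero defect for \eqref{ext}, whose bridges have uniformly small diameter.

By the orbit theorem, each bridge can be replaced by a horizontal curve with the same endpoints, in an arbitrarily small neighbourhood of it. This gives a chain with zero defect for \eqref{E}. Lemmas \ref{smooth} and \ref{gron} turn it into the required trajectory.\qed

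\subsection{Proof of Corollary \ref{loop}}
Let $P$ be the Euclidean orthogonal projection onto $\ker D\pi$. For the metric $|D\pi\,\xi|^2+|P\xi|^2$, the map $\pi$ is a Riemannian submersion. A geodesic orthogonal to one fibre of a Riemannian submersion is orthogonal to all the fibres it meets \cite{ON}. So (R) holds on $W$.

By \eqref{A}, the components of $\Pi$ are smooth first integrals. The last assertion of (i) thus follows from Theorem \ref{main}. The necessity of Baire class one in (ii) is immediate.

Now let $z$ satisfy \eqref{Q}. Given $\tau$, we can replace its values on a null set avoiding $a$ and $\tau$ with cluster values. This preserves \eqref{Q}, and lets us assume that $z$ lies in a compact subset of $Z_{W_0}$ for some open $W_0\Subset W$.

There is an open set $W_1$, with $W_0\subset W_1\Subset W$, such that any two points of $\overline{W_0}$ in the same fibre are joined in that fibre inside $W_1$. Indeed, these pairs of points form a compact set. A path joining one pair is covered by finitely many submersion charts, which also serve for all nearby pairs.

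Let $\phi$ be a first integral on $Z_{W_1}$. The $\tilde g_\alpha$ and their brackets span $\ker D\Pi$. By the orbit theorem, $\phi$ is locally constant on the level sets of $\Pi$ where $w\in\inte U$. By continuity, $\phi=\psi\circ\Pi$ on $Z_{W_0}$ for some function $\psi$, and local sections of $\pi$ show that $\psi$ is locally Lipschitz. By \eqref{Q}, $\phi\circ z$ is Lipschitz, and for a.e.\ $t$,
$$\Pi(z(t+h))=\Pi\big(z(t)+hF(t,z(t))\big)+o(h).$$
Hence $(\phi\circ z)'\le\phi^\circ(z;F(t,z))$ a.e., and $z$ is a weak trajectory in $Z_{W_1}$. Propositions \ref{approx} and \ref{shadow} give (i).

If $z$ is of Baire class one, its points of continuity are dense. Near such a point the same argument applies, with $W_0=W_1$ a small submersion box and with $w$ restricted to the intersection of $U$ and a small open ball. This proves (S2), and the same two propositions give (ii).\qed

\subsection{Proof of Theorem \ref{gen}}
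Let $(B_i)$ be a countable base of $L^1([a,b];\R^{n+m})\times\R^{n+m}$. For $R\in\mathbb N$, let $\mathcal A_{i,R}$ be the set of $F\in\mathcal F$ that admit a Carath\'eodory trajectory $\zeta$ with
$$\zeta(a)=(\bar x,\bar u),\qquad\sup|\zeta|<R,\qquad(\zeta,\zeta(b))\in B_i .$$
This set is open by Lemma \ref{gron}, so its boundary is nowhere dense. The condition $\int\|F\|<M(b-a)$ defines an open dense set. Thus the drifts that satisfy this condition and lie on no boundary $\partial\mathcal A_{i,R}$ form a residual set. Let $F$ be one of them.

Let $x$ be a weak solution and $z=(x,u)$. Proposition \ref{approx} gives curves $\zeta_k\to z$ in $L^1$, equal to $z$ at $a$ and $b$, with $\sup|\zeta_k|<R$ for some $R$. They solve \eqref{E} with drift $F+e_k$, where $e_k\to0$ in $L^1([a,b];\R^n)$.

The drifts $F+e_k$ may lie outside $\mathcal F$, so we change time. Define $\sigma_k(a):=a$ and
$$\dot\sigma_k:=1+\frac{\|e_k\|}{M}-c_k\Big(1-\frac{\|F\|}{M}\Big),\qquad c_k:=\frac{\int\|e_k\|}{\int(M-\|F\|)}\to0,$$
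where the norms are those of $\mathcal X$. Then $\sigma_k(b)=b$ and $\dot\sigma_k\to1$ in $L^1$. For large $k$,
$$\dot\sigma_k\ge\max\{1/2,\ \|F+e_k\|/M\}.$$
With $\theta_k:=\sigma_k^{-1}$, the curve $\zeta_k\circ\theta_k$ is a Carath\'eodory trajectory for the drift
$$F_k:=\dot\theta_k\,(F+e_k)\circ\theta_k\in\mathcal F .$$
The operators $H\mapsto\dot\theta_k\,H\circ\theta_k$ are isometries of $L^1$. They converge strongly to the identity, as one checks on continuous $H$. Hence $F_k\to F$ and $\zeta_k\circ\theta_k\to z$ in $L^1$.

For every $B_i$ containing $(z,z(b))$ we get $F\in\overline{\mathcal A_{i,R}}$, and therefore $F\in\mathcal A_{i,R}$. So there are uniformly bounded Carath\'eodory trajectories $(x_k,u_k)$, for the drift $F$ itself, that converge to $z$ in $L^1$, at $a$ and $b$, and almost everywhere. Put $\tilde x(\tau):=x(\tau)$ at the times where they converge to $z$.

At any other time $\tau$, insert a horizontal bridge whose input is a Whitney path from $u_k(\tau)$ to $u(\tau)$, followed by the same bridge reversed. These bridges are uniformly bounded, because their inputs have bounded length. Apply Lemma \ref{smooth} on $[a,\tau]$ and on $[\tau,b]$, and then Lemma \ref{gron}. We obtain uniformly bounded Carath\'eodory trajectories that converge to $z$ in $L^1$ and whose inputs equal $u(\tau)$ at $\tau$. Let $\tilde x(\tau)$ be a cluster value of their states at $\tau$. Then $\tilde x$ is the required limit solution.\qed

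\subsection{Proof of Theorem \ref{univ}}
\emph{The system.} Put $s_j:=2^{-j}$ for $j\ge1$. Choose uniformly continuous $y_j:\R\to[0,1]$, vanishing for $t\le s_j$, whose set of cluster points in $L^1([0,1])$ is $S$. To do so, list a countable dense subset of $S$ with each element repeated infinitely often, and approximate the $j$-th entry with an error tending to zero.

Choose $0<\eps_j\le s_j^2/100$ so that $y_j$ oscillates by at most $1/j$ on intervals of length $2\eps_j$. In $\R\times\R^3$ consider the open tubes
$$T_j:=\{(t,\xi):\ |\xi-c_j(t)|_\infty<\eps_j\},\qquad c_j(t):=\big(t-s_j,\ s_j(t-s_j),\ y_j(t)\big).$$
On $T_j$ we have
\begin{equation}\label{tube}
|t-\xi_1-s_j|<\eps_j,\qquad|\xi_2-s_j\xi_1|<2\eps_j .
\end{equation}
In particular the tubes are disjoint. Let $\chi\ge0$ be a bounded $\mathcal C^\infty$ function that is positive exactly on $\bigcup_jT_j$. In the coordinates $x=(x_0,\xi,x_4)$, set
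$$f=\partial_{x_0},\qquad g_1=\partial_{x_4},\qquad g_2=\chi(x_0,\xi)\sum_{i=1}^3(\sin x_4)^i\,\partial_{\xi_i}.$$
Every trajectory starting at $0$ has $x_0=t$, and $\dot\xi=0$ a.e.\ outside the tubes.

\emph{Sufficiency.} At a fixed time $t$, the loop \eqref{rect} moves $\xi$ along the flow of $\chi\cdot(\sin c,\sin^2c,\sin^3c)$ for time $\lambda$. Three distinct small positive values of $c$ give independent directions. The section of $T_j$ at time $t$ is a cube, and it is a component of $\{\chi(t,\cdot)>0\}$. So any two of its points are joined, inside the cube, by a succession of loops with $|u|\le1/j$.

Keep $u=0$ until time $s_j$, when $\xi=0=c_j(s_j)$. Then take a partition of $[s_j,1]$ so fine that $c_j$ oscillates by less than $\eps_j$ on each interval. At each partition point $t_i$, bridge from $c_j(t_{i-1})$ to $c_j(t_i)$. This is a chain with zero defect. Lemmas \ref{smooth} and \ref{gron} give Carath\'eodory trajectories starting at $0$ whose inputs tend uniformly to $0$, and whose states are within uniform distance $o(1)$ of $(t,t,0,y_j(t),0)$.

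If $y\in S$, pass to a subsequence with $y_j\to y$ a.e. Then
$$t\mapsto\big(t,t,0,\limsup_jy_j(t),0\big)$$
is a limit solution. For Remark \ref{nonlocal}, one takes $y_j\in S$ for large $j$.

\emph{Necessity.} Suppose that Carath\'eodory states $x^k$, starting at $0$, converge in $L^1$ and a.e.\ to $(t,t,0,y,0)$. Put $\lambda_k(t):=t-\xi_1^k(t)$. By \eqref{tube}, $\dot\lambda_k=1$ a.e.\ where $\lambda_k$ is outside the intervals $]s_j-\eps_j,s_j+\eps_j[$. Hence $\lambda_k\ge0$, and $\lambda_k$ cannot cross any of the levels $3s_j/4$ downwards. Since $\lambda_k\to0$ a.e., it follows that $\lambda_k\to0$ uniformly on $I:=[\sigma,1-\sigma]$, for each $\sigma\in\,]0,1/2[$.

For large $k$, therefore, $\xi_1^k\ge\sigma/2$ on $I$, and only tubes of large index are visited during $I$. In $T_j$ the slope $\xi_2^k/\xi_1^k$ lies within $4\eps_j/\sigma$ of $s_j$. For large $j$ these intervals are separated by gaps. The slope is absolutely continuous on $I$, and its derivative vanishes a.e.\ while it lies in a gap, so it cannot cross one. Thus at most one tube is visited during $I$. At least one is visited, because $\xi_1^k$ is not constant on $I$. Call it $T_{j_k}$. Then $j_k\to\infty$.

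Let $I_k$ be the convex hull of the visiting times in $I$. Since $\dot\lambda_k=1$ a.e.\ on $I\setminus I_k$, the measure of this set tends to zero. Between two visits, $\xi^k$ is constant, and by \eqref{tube} such an excursion lasts at most $2\eps_{j_k}$. Consequently
$$|\xi_3^k-y_{j_k}|\le\eps_{j_k}+1/j_k\quad\text{on }I_k .$$
It follows that $\limsup_k\|y-y_{j_k}\|_1\le2\sigma$. As $\sigma$ is arbitrary, $y$ is a cluster point of $(y_j)$, that is, $y\in S$.\qed

\section{Open questions}\label{secopen}

\subsection{Beyond Hypothesis (R)}
For a prescribed drift and fields that violate (R), Theorem \ref{main} gives only a necessary condition for unperturbed limit solutions. Theorem \ref{univ} shows that no local condition closes this gap in general. We do not know a geometric condition on the $g_\alpha$ that is both necessary and sufficient for the conclusion of Theorem \ref{riem}.

\subsection{Simple solutions for generic drifts}
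The proof of Theorem \ref{gen} uses a countable base, which the topology of pointwise convergence lacks. It therefore gives no generic description of unperturbed simple limit solutions. It also relies on drifts that are merely measurable in time, and says nothing about generic autonomous drifts.

\begin{thebibliography}{99}

\bibitem{ABC} A. Abbondandolo, O. Bernardi, F. Cardin, \emph{Chain recurrence, chain transitivity, Lyapunov functions and rigidity of Lagrangian submanifolds of optical hypersurfaces}, J. Dynam. Differential Equations 30 (2018), 287--308.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.

\bibitem{AR} M.S. Aronna, F. Rampazzo, \emph{$\mathcal L^1$ limit solutions for control systems}, J. Differential Equations 258 (2015), 954--979.

\bibitem{BR88} A. Bressan, F. Rampazzo, \emph{On differential systems with vector-valued impulsive controls}, Boll. Un. Mat. Ital. B (7) 2 (1988), 641--656.

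\bibitem{BR91} A. Bressan, F. Rampazzo, \emph{Impulsive control systems with commutative vector fields}, J. Optim. Theory Appl. 71 (1991), 67--83.

\bibitem{BR94} A. Bressan, F. Rampazzo, \emph{Impulsive control systems without commutativity assumptions}, J. Optim. Theory Appl. 81 (1994), 435--457.

\bibitem{FP} A. Fathi, P. Pageault, \emph{Aubry--Mather theory for homeomorphisms}, Ergodic Theory Dynam. Systems 35 (2015), 1187--1207.

\bibitem{Fort} M.K. Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen 2 (1951), 100--102.

\bibitem{LTZ} P.-Y. Lee, W.-K. Tang, D. Zhao, \emph{An equivalent definition of functions of the first Baire class}, Proc. Amer. Math. Soc. 129 (2001), 2273--2275.

\bibitem{Mol} P. Molino, \emph{Riemannian Foliations}, Birkh\"auser, 1988.

\bibitem{MS1} M. Motta, C. Sartori, \emph{Lack of BV bounds for impulsive control systems}, J. Math. Anal. Appl. 461 (2018), 422--450; see also arXiv:1705.01724.

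\bibitem{MS2} M. Motta, C. Sartori, \emph{On $\mathcal L^1$ limit solutions in impulsive control}, Discrete Contin. Dyn. Syst. Ser. S 11 (2018), 1201--1218.

\bibitem{ON} B. O'Neill, \emph{Submersions and geodesics}, Duke Math. J. 34 (1967), 363--373.

\bibitem{Sus} H.J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973), 171--188.

\end{thebibliography}

\end{document}
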